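\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\def\Qp{\mathbb{Q}_p}
\def\Zp{\mathbb{Z}_p}
\def\Crys{\mathrm{Crys}}
\def\tor{\mathrm{tor}}
\def\Ai{A_{\inf}}
\def\BdR{B_{\mathrm{dR}}^+}
\def\fS{\mathfrak{S}}
\def\fM{\mathfrak{M}}
\def\fN{\mathfrak{N}}
\def\ft{\mathfrak{t}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\cR{\mathcal{R}}
\def\bM{\overline{\mathfrak{M}}}
\def\spe{\mathrm{sp}}
\def\vp{\varphi}

\title{The crystalline subrepresentation functor and component groups in arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract}
\smallskip

For every finite extension $K$ of $\Qp$ and every $h\geq1$, we compute the torsion in the first derived functor of the maximal $h$-crystalline subrepresentation on the Tate module of a semi-stable abelian variety. It is the $p$-part of the N\'eron component group over a totally ramified extension of degree $p^c$, where $c$ is an explicit function of $p$, $h$ and the ramification index $e$. The formula of Kim and Marshall therefore holds for all such varieties exactly when $e(h-1)<p-1$. We also show that it fails without semi-stability.

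\begin{center}
{\bf Sous-repr\'esentations cristallines et groupes de composantes en poids quelconque}
\end{center}

{\bf R\'esum\'e}
\smallskip

Nous calculons la torsion de $R^1\Crys_h$ sur le module de Tate d'une vari\'et\'e ab\'elienne semi-stable, sans restriction sur le poids ni sur la ramification. Nous en d\'eduisons le domaine exact de validit\'e de la formule de Kim et Marshall dans le cas semi-stable.

\medskip

Notation:

$K$: a finite extension of $\Qp$, with ramification index $e$. The prime $p$ is arbitrary.

$W$: the Witt vectors of the residue field of $K$; $K_0=W[1/p]$.

$G$, $I$: the absolute Galois group of $K$ and its inertia subgroup.

$\chi$: the cyclotomic character, of Hodge--Tate weight $1$.

$\pi$: a uniformizer with no $p$-th root in $K(\mu_{p^\infty})$ (see Section 3).

$T_\pi$: the $p$-adic Tate module of the Tate curve with parameter $\pi$.

\section{Maximal crystalline subrepresentations of bounded weight}

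Let $A$ be an abelian variety over $K$, and let $\Gamma$ be the group of geometric components of the special fiber of its N\'eron model. For $l\neq p$, Grothendieck \cite{SGA7} identified the $l$-primary part of $\Gamma$ with the torsion of $H^1(I,T_lA)$. Kim and Marshall \cite{KM} replaced inertia invariants by the functor $\Crys_h$ and obtained
\begin{equation}\label{KM}
\Gamma(p)\cong R^1\Crys_h(T_pA)_{\tor}
\end{equation}
when $A$ is semi-stable, $e=1$ and $1\leq h\leq p-2$.

Gunton \cite{Gu} proved (\ref{KM}) for $h=1$ and every $K$, and left open whether semi-stability is needed. Ozeki \cite[\S5]{Oz} showed that $T_\pi/p$ is not $h$-crystalline if $e(h-1)<p-1$, and that it is $h$-crystalline if $h\geq1+(p-1)/\gcd(e,p-1)$. His first result can be combined with Gunton's method to give (\ref{KM}) for $e(h-1)<p-1$. Our purpose is to compute the right side of (\ref{KM}) for all $K$ and all $h$.

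As in \cite{Gu}, a finite $\Zp[G]$-module is {\em $h$-crystalline} if it is a subquotient of a $G$-stable lattice in a crystalline representation with weights in $[0,h]$. A module $M$ of finite type is $h$-crystalline if every $M/p^n$ is, and a general module is $h$-crystalline if it is a union of such submodules. The property passes to sums, submodules and quotients. It can be checked over a finite unramified extension, since a module embeds in the induction of its restriction.

Let $\Crys_h(M)$ be the largest $h$-crystalline submodule of $M$. This is a left exact functor. For a lattice $T$, the long exact sequences of $0\to T\to T\to T/p^n\to0$ give
\begin{equation}\label{div}
R^1\Crys_h(T)_{\tor}=\Crys_h(T\otimes\Qp/\Zp)/(\text{maximal divisible subgroup}).
\end{equation}
This is all we use about $R^1\Crys_h$, and it holds equally for the continuous derived functor of \cite{Gu}.

The answer involves the following integer. For $j\geq0$, write
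$$([1+z]-1)^j=(w_0,w_1,\dots)$$
in the Witt vectors of $\mathbb{F}_p[z]$, and let $d_m$ be the order of $w_m$ at $z=0$. Put
$$\beta_e(j)=\min_{m\geq0}\Big(m+\sum_{i\geq m}\Big\lfloor\frac{e\,d_m}{p^i(p-1)}\Big\rfloor\Big).$$
Only finitely many $m$ need be examined. Since $d_0=j$, we have
$$\beta_e(j)=0\iff ej<p-1.$$
We will see at the end of the paper that
\begin{equation}\label{closed}
\beta_e(j)=\sum_{i\geq0}\Big\lfloor\frac{ej}{p^i(p-1)}\Big\rfloor\ \text{ if } e\mid p-1,
\qquad
\beta_e(1)=\#\{i\geq0:p^i(p-1)\leq e\}.
\end{equation}
For $e=1$ this is the constant that occurs in Berger's work on Wach modules \cite{Be}.

\section{Grothendieck's formula at $p$ in all weights}

Suppose that $A$ is semi-stable. It is uniformized by a $1$-motive $[P\stackrel{\iota}{\to}\widetilde A_K]$, where $\widetilde A$ is an extension of an abelian scheme by a torus over the integers of $K$. Let $X_*$ be the cocharacter group of the torus. The monodromy map $\nu:P\to X_*$ is injective with cokernel $\Gamma$ \cite[11.5]{SGA7}, and it is multiplied by the ramification index under base change.

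\begin{thm}
Let $A$ be a semi-stable abelian variety over $K$, let $h\geq1$, and put $c=\beta_e(h-1)$. Then there is a canonical isomorphism
$$R^1\Crys_h(T_pA)_{\tor}\cong\mathrm{coker}(p^c\nu)\otimes\Zp.$$
This is the $p$-part of the component group of $A$ over any totally ramified extension of degree $p^c$. In particular,
$$\Gamma(p)\cong p^c\cdot R^1\Crys_h(T_pA)_{\tor},$$
and {\rm(\ref{KM})} holds if and only if $e(h-1)<p-1$ or $A$ has good reduction.
\end{thm}

The main work is the case of the Tate curve.

\begin{thm}
For $h\geq1$ and $n\geq1$, the following are equivalent.

{\rm(i)} $T_\pi/p^n$ is $h$-crystalline.

{\rm(ii)} $n\leq\beta_e(h-1)$.

{\rm(iii)} There is a lattice $L$ in a crystalline representation with weights in $[0,h-1]$ and no nonzero unramified quotient, such that $(L/p^n)^G$ has an element of order $p^n$.
\end{thm}

{\em Proof of Theorem 1, granting Theorem 2.}
We use Raynaud's decomposition \cite{Ra}, as Gunton does. Write $\iota=\iota_0+\iota_1$, where $\iota_1(y)=\nu(y)(\pi)$ and $\iota_0$ extends over the integers. The extension
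$$0\to\widetilde A[p^\infty]\to A[p^\infty]\to P\otimes\Qp/\Zp\to0$$
is the Baer sum of two corresponding extensions. The first comes from a $p$-divisible group over the integers, so it is $1$-crystalline. The second is obtained from $X_*\otimes T_\pi\otimes\Qp/\Zp$ by pulling back along $\nu$ and pushing out along $X_*\otimes\mu_{p^\infty}\subset\widetilde A[p^\infty]$.

After an unramified extension, $P$ and $X_*$ are constant. Let $S\subset P\otimes\Qp/\Zp$ be a finite subgroup. Each of the following operations on extensions preserves and reflects the property of being $h$-crystalline:
\begin{itemize}
\item adding an $h$-crystalline extension;
\item pushing out along an injection into an $h$-crystalline module;
\item pulling back along the surjection $S\to\nu(S)$.
\end{itemize}
Indeed, in each case either module is a subquotient of the sum of the other with an $h$-crystalline module.

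So the preimage of $S$ in $A[p^\infty]$ is $h$-crystalline if and only if the preimage of $\nu(S)$ in $X_*\otimes T_\pi\otimes\Qp/\Zp$ is. The latter is a direct sum of modules $T_\pi/p^n+\mu_{p^\infty}$, where $p^n$ runs over the invariant factors of $\nu(S)$. By Theorem 2, the condition is that $p^c\nu(S)=0$. Hence
$$\Crys_h(A[p^\infty])/\widetilde A[p^\infty]=\ker(p^c\nu\otimes\Qp/\Zp)\cong\mathrm{coker}(p^c\nu)\otimes\Zp.$$
This group is finite and $\widetilde A[p^\infty]$ is divisible, so (\ref{div}) gives the first assertion. Multiplication by $p^c$ maps $\ker(p^c\nu\otimes\Qp/\Zp)$ onto $\ker(\nu\otimes\Qp/\Zp)\cong\Gamma(p)$, with kernel of order $p^{c\,\mathrm{rk}P}$. The other assertions follow. \hfill$\square$

\section{Kisin modules and frames}

Let $u=[\pi^\flat]$ and $q=[\epsilon]$ be the usual elements of $\Ai$, and put $\mu=q-1$, $t=\log q$. Write $g(u)=q^{\kappa(g)}u$ for $g\in G$, and let $G_\infty$ be the stabilizer of $u$.

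Our condition on $\pi$ can be met. The classes in $K^\times/p$ that die in $K(\mu_{p^\infty})$ form a subspace of dimension at most $1$ (at most $2$ if $p=2$). This subspace is proper, whereas uniformizers generate $K^\times/p$. The condition provides $\tau\in G$ with $\tau(q)=q$ and $\tau(u)=qu$.

Let $\fS=W[[u]]$, which maps faithfully flatly to $\Ai$ \cite[4.30]{BMS}. Let $E$ be the minimal polynomial of $\pi$ over $K_0$, scaled so that $E(0)=p$. Choose $\ft\in\Ai\setminus p\Ai$ with $\vp(\ft)=E\ft$. It is a unit multiple of $\vp^{-1}(\mu)$.

For $0<\sigma<1$, the formula $|\sum p^m[x_m]|_\sigma=\sup p^{-m}\sigma^{e\,v(x_m)}$, with $v(\pi^\flat)=1/e$, defines a multiplicative norm on $\Ai[1/p]$. On power series in $u$ it is the Gauss norm of radius $\sigma$. Put $|\pi|=p^{-1/e}$ and $\rho=|\pi|^p$, and let $B$ be the completion of $\Ai[1/p]$ for $|\cdot|_\rho$. We use these standard facts (see \cite[III.2]{Co} for $B^+_{\max}$):
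\begin{itemize}
\item $\Ai$ is closed in $B$, $\vp(B)=B_{\max}^+\subset\BdR$, and $\vp^2(B)\subset B^+_{\mathrm{cris}}\subset B$.
\item The map $\Ai\to W(\overline{\mathbb{F}}_p)$ extends continuously to $\spe:B\to W(\overline{\mathbb{F}}_p)[1/p]$. It kills $u$ and $\mu$, and sends $\mu/\vp^{-1}(\mu)$ to $p$.
\item $B$ contains the ring $\mathcal O$ of series in $K_0[[u]]$ that converge for $|u|<|\pi|$.
\end{itemize}

\begin{lem}
If $x\in\Ai$ is divisible by $u^a\ft^b$ in $B$, then it is divisible by $u^a\ft^b$ in $\Ai$.
\end{lem}

{\em Proof.} As $B$ is a domain, we may remove one factor at a time. If $x\in uB$, then $|x|_\sigma=O(\sigma)$ as $\sigma\to0$, so every Teichm\"uller coefficient has $e\,v(x_m)\geq1$. If $x\in\ft B$, then $\theta(\vp^m(x))=0$ for all $m\geq1$, where $\theta$ is Fontaine's map. Hence $\vp(x)\in\mu\Ai$ by \cite[5.1.3]{Fo}. \hfill$\square$

\medskip

A {\em frame} is a matrix $Y\in GL_d(\mathcal O)$ such that $Y(0)=1$ and $g(Y)Y^{-1}\in M_d(\Ai)$ for all $g\in G$. Consider the ring
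$$\cR=\Big\{\sum_{k\geq0}a_k\frac{u^k}{p^kk!}:a_k\in W\Big\}.$$
Its elements with constant term $1$, such as $E/p$, are units. The next lemma is an elementary substitute for the crystal property of \cite{BS}. A similar use of iterated differences in $\tau$ appears in \cite{GLS}.

\begin{lem}
Every frame lies in $GL_d(\cR)$.
\end{lem}

{\em Proof.} Write $Y=\sum Y_mu^m$, and let $\Delta=\prod_{i<k}(\tau-q^i)$. The matrix $(\Delta Y)Y^{-1}$ has entries in $\Ai$, and
$$\Delta Y=u^k\mu^k\sum_{m\geq k}Y_mu^{m-k}\prod_{i<k}\frac{q^m-q^i}{q-1}.$$
By Lemma 1, $(\Delta Y)Y^{-1}/(u\vp^{-1}(\mu))^k$ has entries in $\Ai$. Its image under $\spe$ is $p^kk!\,Y_k$. So $Y\in M_d(\cR)$, and $Y$ is invertible there because $Y(0)=1$. \hfill$\square$

\begin{lem}
Put $J_n=\fS\cap p^n\cR$. Then $\ft^j\in J_n\Ai$ if and only if $n\leq\beta_e(j)$.
\end{lem}

{\em Proof.} Let $k_m$ be the least $k\geq0$ with $m+k+v_p(k!)\geq n$. The ideal $J_n$ is generated by the elements $p^mu^{k_m}$, and it lies in each ideal $(p^{m+1},u^{k_m})$. So $\sum p^m[x_m]\in J_n\Ai$ if and only if $e\,v(x_m)\geq k_m$ for all $m$. Equivalently,
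$$m+\sum_{i\geq0}\lfloor e\,v(x_m)/p^i\rfloor\geq n\quad\text{for all }m.$$
For the element $\vp^{-1}(\mu)^j$ we have $v(x_m)=d_m/(p^m(p-1))$. \hfill$\square$

\medskip

We now recall what we need from Kisin \cite[2.1.4, 2.1.5, 2.1.12, 2.1.15]{Ki}. A {\em Kisin module of height $\leq h$} is a free $\fS$-module with a semilinear Frobenius whose matrix $Q$ satisfies $Q,\,E^hQ^{-1}\in M_d(\fS)$.

(K1) The group $L=\{x\in\Ai^d:\vp(x)=Qx\}$ is free of rank $d$ over $\Zp$. This defines a fully faithful contravariant functor to representations of $G_\infty$. If the columns of $\Omega$ are a basis of $L$, then $\ft^h\Omega^{-1}\in M_d(\Ai)$ (for this see \cite[3.2.2]{L1}).

(K2) Every $G$-stable lattice $L$ in a semi-stable representation with weights in $[0,h]$ arises in this way from a Kisin module $\fM(L)$. There is a unique $Y\in GL_d(\mathcal O)$ with $Y(0)=1$ and
\begin{equation}\label{fix}
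Y=Q^{-1}\vp(Y)Q(0).
\end{equation}
There is a nilpotent $N\in M_d(K_0)$, zero exactly when $L$ is crystalline, such that the coordinates of $x\mapsto\exp(N\log u)Y^{-1}x$ are a basis of $\mathrm{Hom}_G(L,B_{\mathrm{st}})$. Their $W$-span $\bM(L)$ is functorially isomorphic to $\fM(L)/u$, and $N$ is the matrix of the monodromy operator $d/d\log u$.

The following is essentially due to Liu \cite{L2,L3}. We include a proof in our normalization.

\begin{lem}
In {\rm(K2)}, the operator $pN$ preserves $\bM(L)$. If $L$ is crystalline, then $Y$ is a frame.
\end{lem}

{\em Proof.} Put $C_g=Y\exp(\kappa(g)tN)\,g(Y)^{-1}\in GL_d(B)$. By equivariance, $C_g=\Omega\,g_L\,g(\Omega)^{-1}$, where $g_L$ is the matrix of $g$ on $L$. So (K1) and Lemma 1 give $C_g\in GL_d(\Ai)$. This proves the second assertion.

For the first, note that $C_\tau-1\in\mu M_d(B)$ and $\spe((C_\tau-1)/\mu)=N$. By Lemma 1, $(C_\tau-1)/\vp^{-1}(\mu)$ has entries in $\Ai$. Its image under $\spe$ is $pN$. \hfill$\square$

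\section{The upper bound}

We prove that (i) implies (ii) in Theorem 2.

The lattice $\Zp(1)$ has $Q=E$ and $Y=\Theta^{-1}$, where $\Theta=\prod_{m\geq0}\vp^m(E/p)\in\cR$. The element $\Theta\ft$ lies in $\Qp t$, and applying $\spe$ to $\Theta\ft/t$ shows that we may normalize $\ft$ so that $\Theta\ft=t/p$.

The module $T_\pi$ has a basis $a,b$ with $ga=\chi(g)a$ and $gb=b+\kappa(g)a$. It splits over $G_\infty$. Hence $\bM(T_\pi)$ has the basis $e_0,e_1$ given by
$$e_0(a)=0,\quad e_0(b)=1,\qquad e_1(a)=t/p,\quad e_1(b)=(\log u)/p,$$
and $pNe_1=e_0$.

Assume (i). Then $T_\pi/p^n$ embeds in $L_1/p^n$ for some crystalline lattice $L_1$ with weights in $[0,h]$. Let $L\subset T_\pi\oplus L_1$ consist of the pairs with the same image in $L_1/p^n$. The projection $s:L\to T_\pi$ is surjective. The map $i:T_\pi\to L$, $x\mapsto(p^nx,0)$, has torsion-free cokernel. The kernel $L'$ of the composite $L\to T_\pi\to\Zp$ is crystalline and contains $i(a)$.

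The surjection $L\to\Zp$ corresponds to an element $m_0\in\fM(L)\setminus p\fM(L)$ fixed by $\vp$. If $m_0$ lay in $(p,u)\fM(L)$, iterating $\vp$ would put it in $p\fM(L)$. So $m_0$ is part of a basis. It follows that $s^*e_0$ is part of a basis of $\bM(L)$. It also follows from (K1) that $\fM(L')=\fM(L)/\fS m_0$, so $\bM(L)\to\bM(L')$ is surjective.

Let $m\in\bM(L)$, and let $\alpha$ be the $e_1$-coordinate of $i^*m$. Since $L_1$ is crystalline,
$$pNm=p^{-n}s^*(pN\,i^*m)=p^{-n}\alpha\,s^*e_0.$$
By Lemma 4, $\alpha\in p^nW$. Therefore the map $\bM(L')\to\bM(\Zp(1))$ induced by $i$ is divisible by $p^n$.

Now let $Q$, $Y$, $\Omega$ belong to $L'$. By (K1), we can write $i(a)=\ft f$ with $f\in\fS^d$ and $E\vp(f)=Qf$. We have just shown that $f(0)\in p^nW^d$.

The series $w=\Theta^{-1}Y^{-1}f$ satisfies $p\vp(w)=Q(0)w$, so it is constant. Thus $f=\Theta Yf(0)$. By Lemmas 2 and 4, the entries of $f$ lie in $J_n$.

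Finally, $i(a)$ is part of a basis of $L'$, so we may take it to be a column of $\Omega$. A row of $\ft^h\Omega^{-1}$ then expresses $\ft^h$ as an $\Ai$-linear combination of the entries of $\ft f$. Hence $\ft^{h-1}\in J_n\Ai$, and Lemma 3 gives (ii). \hfill$\square$

\section{The lower bound}

{\em Proof that {\rm(iii)} implies {\rm(i)}.}
The fixed element gives an embedding $\mu_{p^n}\subset L(1)/p^n$. The Kummer class of $\pi$ then gives a class in $H^1(K,L(1)/p^n)$. Over a finite unramified extension $K'$, the obstruction to lifting it to $H^1(K',L(1))$ lies in $H^2(K',L(1))$.

By Tate duality, this group is a quotient of the finite group $L_I$. So it equals $H^2(K',L(1)/p^a)$ for some $a$ independent of $K'$. Since $I$ has cohomological dimension $1$, the obstruction vanishes for suitable $K'$. We obtain an extension $L'$ of $\Zp$ by $L(1)$ over $K'$ with $T_\pi/p^n\subset L'/p^n$.

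Put $V=L[1/p]$. The dual $V^*$ has weights $\leq0$ and no inertia invariants, so $H^1_f(K',V^*)=0$. Hence $H^1(K',V(1))=H^1_f(K',V(1))$ by \cite[3.8, 3.8.4]{BK}. Thus $L'$ is crystalline, with weights in $[0,h]$. \hfill$\square$

\medskip

It remains to show that (ii) implies (iii). Put $j=h-1$ and assume $1\leq n\leq\beta_e(j)$, so that $j\geq1$. We will construct an infinite sequence of frames, each a modification of the Frobenius pullback of the one before. We then perturb a nearly periodic segment of it into a solution of (\ref{fix}).

\medskip
{\bf Claim 1.} {\em There is an ideal $\fb\subset J_n$ of $\fS$ with $p^n\in\fb$, $\fb\not\subset p\fS$ and $E^j\fb\subset\vp(\fb)\fS$.}
\smallskip

Ideals satisfying the last condition also occur in the study of torsion in prismatic cohomology \cite{GL}.

{\em Proof.} Consider the ideals $\fb$ with $p^n\in\fb$ and $\ft^j\in\fb\Ai$. By Lemma 3, $J_n$ is one of them. Modulo $p^n$, the element $\ft^j$ divides a power of $u$. By faithful flatness these ideals all contain that power, so there are finitely many. By flatness they are closed under intersection. Let $\fb$ be the smallest.

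Since $E^j\ft^j=\vp(\ft^j)\in\vp(\fb)\Ai$, flatness shows that $(\vp(\fb)\fS:E^j)$ is another such ideal. It therefore contains $\fb$. \hfill$\square$

\medskip

Fix generators $f_1,\dots,f_s$ of $\fb$.

A {\em marking} of a frame $Y$ is a column $\lambda\in p^nW^d$ with $Y\lambda\in\fS^d$. Let $\fa(Y,\lambda)$ be the ideal generated by the entries of $Y\lambda$.

Call $Q$ {\em $j$-admissible} for $Y$ if $Q,\,E^jQ^{-1}\in M_d(\fS)$ and the $\BdR$-span of the rows of $Q^{-1}\vp(Y)$ is $G$-stable. In that case
$$Y'=Q^{-1}\vp(Y)Q(0)$$
is again a frame. Indeed, $g(Y')Y'^{-1}=g(Q)^{-1}\vp(g(Y)Y^{-1})Q$ has entries in $\Ai[1/E]\cap\BdR=\Ai$. We call $Y'$ a {\em $j$-successor} of $Y$. If $\lambda$ marks $Y$ and $\lambda'=Q(0)^{-1}\vp(\lambda)$ marks $Y'$, we call $(Y',\lambda')$ a $j$-successor of $(Y,\lambda)$.

Let $\fM_Y$ and $\fN_Y$ be the $\fS$-spans of the rows of $Y$ and of $\vp(Y)$. We consider finite families of rows in which each member is assigned a positive integer $\ell_i$, its {\em length}.
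\begin{itemize}
\item A family $(x_i)$ in $\fM_Y$ is {\em free} if the vectors $p^kx_i^{(k)}(0)$, $0\leq k<\ell_i$, are linearly independent modulo $p$.
\item A family $(y_i)$ in $\fN_Y$ is {\em free} if the vectors $y_i^{(k)}(0)$, $0\leq k<\ell_i$, are linearly independent modulo $p$.
\end{itemize}
All these vectors lie in $W^d$ by Lemma 2. Freeness persists when lengths are lowered.

A free family in $\fM_Y$ gives one in $\fN_Y$ by {\em grouping}. Divide it into $p$-tuples $x_0,\dots,x_{p-1}$ of a common length $\ell$, and replace each tuple by $y=\sum_l u^l\vp(x_l)$, of length $p\ell$. The new family is free because $y^{(pk+l)}(0)$ is a unit multiple of $\vp(p^kx_l^{(k)}(0))$.

\medskip
{\bf Claim 2.} {\em Let $(Y,\lambda)$ be a marked frame and $j'\geq1$. Let $(y_i)$ be a free family in $\fN_Y$ with lengths $\ell_i\leq j'$, such that $y_i\vp(\lambda)\in E^{\ell_i}J_n$. Then there is a $j'$-successor $(Y',\lambda')$ and a free family $(x_i)$ in $\fM_{Y'}$, with the same lengths, such that $x_i\lambda'=E^{-\ell_i}y_i\vp(\lambda)$.}
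\smallskip

{\em Proof.} For $0\leq k<j'$, let $F_k\subset K^d$ be the span of the vectors $y_i^{(l)}(\pi)$ with $l\leq k-j'+\ell_i$. Put $F_{j'}=K^d$ and
$$\Lambda=\sum_{k=0}^{j'}F_k\,(u-\pi)^kK[[u-\pi]].$$
Then $E^{j'-\ell_i}y_i\in\Lambda$.

The quotient $\fN_Y/(\fN_Y\cap\Lambda)$ is $p$-torsion free and killed by $E^{j'}$. So $E^{-j'}(\fN_Y\cap\Lambda)$ is free over $\fS$. Write a basis as the rows of $Q^{-1}\vp(Y)$. Since $\vp(Y)$ is invertible at $\pi$, the $\BdR$-span of these rows is $\sum F_k\,t^{k-j'}\BdR$, which is $G$-stable. So $Q$ is $j'$-admissible. Moreover $\det Q$ is a unit times $E^\delta$, where
$$\delta=\sum_{k<j'}\dim F_k\leq\sum_i\ell_i(\ell_i+1)/2.$$

Let $Y'$ be the successor and put $x_i=E^{-\ell_i}y_iQ(0)\in\fM_{Y'}$. By Lemma 2, $p^{-\ell_i}y_iQ(0)=(E/p)^{\ell_i}x_i$ lies in $\cR^d$. Hence the vectors
\begin{equation}\label{vec}
p^{k-\ell_i}y_i^{(k)}(0),\qquad 0\leq k<\ell_i,
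\end{equation}
lie in $W^dQ(0)^{-1}$. This lattice contains $W^d$ with colength $\delta$. By freeness, the vectors (\ref{vec}) together with $W^d$ already generate a lattice in which $W^d$ has colength $\sum\ell_i(\ell_i+1)/2$. So the two lattices are equal, and the vectors (\ref{vec}) are part of a basis of $W^dQ(0)^{-1}$. Since $E/p$ is a unit of $\cR$, the family $(x_i)$ is free.

It remains to check that $\lambda'$ is a marking. We have $p^{-\ell_i}y_i\vp(\lambda)\in p^n\cR$, so each vector (\ref{vec}) pairs with $\vp(\lambda)$ into $p^nW$. The same holds for $W^d$. Thus $\lambda'\in p^nW^d$.

Finally, $y_i\vp(\lambda)$ vanishes to order $\ell_i$ at $\pi$, so $F_k\vp(\lambda)=0$ for $k<j'$. Therefore $(\fN_Y\cap\Lambda)\vp(\lambda)\subset E^{j'}\fS$, which says that $Y'\lambda'\in\fS^d$. \hfill$\square$

\medskip
{\bf Claim 3.} {\em There is an infinite sequence of marked frames $(Y_a,\lambda_a)$, each a $j$-successor of the one before, with $\fa(Y_a,\lambda_a)\supset\fb$.}
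\smallskip

{\em Proof.} Put $s_{j+1}=s$, and $s_\ell=p(s_{\ell+1}+sj)$ for $1\leq\ell\leq j$. Call $(Y,\lambda)$ {\em good} if the following hold:
\begin{itemize}
\item $\fa(Y,\lambda)\supset\fb$;
\item $\{x\in\fM_Y:x\lambda=0\}$ contains a free family with $s_\ell$ members of length $\ell$ for each $1\leq\ell\leq j$;
\item the rank satisfies $d\geq s+\mathrm{length}(\fS/\fb)+\sum_{\ell\leq j}\ell s_\ell$.
\end{itemize}

We first show that a good frame has a good $j$-successor. By Claim 1, there are $y_1^0,\dots,y_s^0\in\fN_Y$ with $y_i^0\vp(\lambda)=E^jf_i$. Let $U$ be the span modulo $p$ of the vectors $(y_i^0)^{(k)}(0)$ for $k<j$. It has dimension at most $sj$.

Grouping gives a free family in $\fN_Y$ killed by $\vp(\lambda)$. For each $\ell\leq j$ it has $s_{\ell+1}+sj$ members of length $p\ell\geq\ell+1$. After discarding at most $sj$ members, the vectors attached to the others are independent modulo $U$. Indeed, discarding a member that occurs in a nonzero element of $U$ lowers the dimension of the intersection of their span with $U$.

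For $\ell<j$, keep $s_{\ell+1}$ members of the $\ell$-th kind and give them length $\ell+1$. Keep $s$ members of the last kind, give them length $j$, and add $y_1^0,\dots,y_s^0$ to them respectively. The resulting family is free, and Claim 2 applies.

We get a $j$-successor $(Y',\lambda')$ whose ideal contains $\fb$, with the required free family in lengths $2,\dots,j$. This ideal has at most $s+\mathrm{length}(\fS/\fb)$ generators. So the image of $\{x:x\lambda'=0\}$ in $\fM_{Y'}/(p,u)$ has at most that codimension. By the bound on $d$, we can add $s_1$ members of length $1$. Thus $(Y',\lambda')$ is good.

We next construct one good frame. Start from $Y=1$, $\lambda=0$ in large rank, and alternate grouping with Claim 2. This gives frames marked by $0$ that carry free families with arbitrarily many members of arbitrarily large length.

The frame $Y_*=\mathrm{diag}(1,(E/p)^n)$, marked by $\lambda_*=(p^n,p^n)$, has ideal $(p^n,E^n)$, which has finite colength. So for large $j'$ there are $y_i^0\in\fN_{Y_*}$ with $y_i^0\vp(\lambda_*)=E^{j'}f_i$. Take the direct sum of $Y_*$ with a frame $Y_{**}$ marked by $0$ such that $\fN_{Y_{**}}$ has a free family $y_1^1,\dots,y_s^1$ of length $j'$. Claim 2, applied to the rows $(y_i^0,y_i^1)$, gives a marked frame whose ideal contains $\fb$. Adding a suitable frame marked by $0$ makes it good. \hfill$\square$

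\medskip
{\bf Claim 4.} {\em There is a marked frame $(Y,\lambda)$ and a matrix $Q$ with $Q,\,E^jQ^{-1}\in M_d(\fS)$, such that {\rm(\ref{fix})} holds, $\vp(\lambda)=Q(0)\lambda$, and $Y\lambda\notin p\fS^d$.}
\smallskip

{\em Proof.} We use the following perturbation. Let $(Y',\lambda')$ be the $j$-successor of $(Y,\lambda)$ given by $Q$, and let $\lambda$ also mark $\widetilde Y$. Suppose that $X\in1+uM_d(\fS)$ satisfies
\begin{equation}\label{pert}
X\vp(\widetilde Y)\equiv\vp(Y)\pmod{E^j}.
\end{equation}
Then $X^{-1}Q$ defines a $j$-successor $(\widetilde Y',\lambda')$ of $(\widetilde Y,\lambda)$, where $\widetilde Y'=Q^{-1}X\vp(\widetilde Y)Q(0)$. To see this, note that $Q^{-1}X\vp(\widetilde Y)-Q^{-1}\vp(Y)$ is regular at $\pi$. The $\BdR$-row spans of the two terms both contain $(\BdR)^d$, so they coincide. Also $\widetilde Y'\lambda'$ has entries in $\fS[1/E]$ and is regular at $\pi$, so it lies in $\fS^d$.

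We also need bounds that are independent of the rank. Fix $r$ with $\rho<r<|\pi|$, and put $r'=r^{1/p}>|\pi|$. By Lemma 2, every frame has $|Y^{\pm1}|_{1/p^2}\leq1$. A $j$-successor satisfies
$$|Y'|_\sigma\leq p^j|Y|_{\sigma^p}\quad(\sigma<|\pi|),\qquad
|Y'^{-1}|_\sigma\leq p^j|Y^{-1}|_{\sigma^p}\quad(\sigma<|\pi|^{1/p}).$$
So there are constants $a_0$ and $C$ such that every frame reached after at least $a_0$ such steps satisfies
\begin{equation}\label{bd}
|Y|_r\leq C,\qquad|Y^{-1}|_{r'}\leq C.
\end{equation}

Choose $M_0\geq1$ with $\fb\not\subset(p,u^{M_0})$. Since $|\pi|^{p-1}<r'$, we may also arrange that for all $M\geq M_0$, every series $H$ converging on $|u|\leq|\pi|$ with
\begin{equation}\label{small}
|H|_{|\pi|}\leq C^2|\pi|^{-1}(|\pi|^{p-1}/r')^M
\end{equation}
is congruent modulo $E^j$ to an element of $\fS$.

Take the sequence of Claim 3. As $p^n\in\fb$, the entries of $\lambda_a$ generate $p^nW$. After conjugating each frame by an element of $GL_d(W)$, we may assume that all $\lambda_a$ are equal.

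For $a\geq a_0$, the matrices $\vp(Y_a)^{\pm1}$ have bounded images over the finite-dimensional $\Qp$-algebra $K_0[u]/(u^{M_0}E^j)$. By compactness, there are $a_0\leq a<b$ and $X\in1+uM_d(\fS)$ with
$$X\vp(Y_b)\equiv\vp(Y_a)\pmod{u^{M_0}E^j}.$$
The perturbation gives a $j$-successor $\widetilde Y$ of $Y_b$, with the same marking, such that $\widetilde Y\equiv Y_{a+1}\pmod{u^{M_0}}$. Put
$$Z_0=Y_{a+1}\oplus Y_{a+2}\oplus\dots\oplus Y_b,\qquad
Z_1=\widetilde Y\oplus Y_{a+2}\oplus\dots\oplus Y_b.$$
These frames have a common marking $\lambda$ and are congruent modulo $u^{M_0}$. Moreover $(Z_1,\lambda)$ is a $j$-successor of $(Z_0,\lambda)$, by a block-cyclic matrix $Q_0$. From now on $d$ denotes their rank.

Suppose inductively that $(Z_{m+1},\lambda)$ is a $j$-successor of $(Z_m,\lambda)$ by $Q_m$, and that $Z_{m+1}\equiv Z_m\pmod{u^M}$ with $M=M_0+m$. The matrix
$$H=Z_mZ_{m+1}^{-1}-1=Z_m(Z_{m+1}^{-1}-Z_m^{-1})$$
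is divisible by $u^M$, and (\ref{bd}) gives $|H|_\rho\leq C^2(\rho/r')^M$. So the entries of $u^{-M-1}\vp(H)$ satisfy (\ref{small}). Hence there is $X\in1+u^{M+1}M_d(\fS)$ with $X\vp(Z_{m+1})\equiv\vp(Z_m)\pmod{E^j}$. By (\ref{pert}), the matrix $Q_{m+1}=X^{-1}Q_m$ gives a $j$-successor $(Z_{m+2},\lambda)$ of $(Z_{m+1},\lambda)$, and $Z_{m+2}\equiv Z_{m+1}\pmod{u^{M+1}}$.

The $Z_m$ and $Q_m$ converge $u$-adically to matrices $Y$ and $Q$ satisfying (\ref{fix}), with $Q\in GL_d(\fS)Q_0$. By (\ref{bd}), $Y^{\pm1}$ converges for $|u|<r$, and then for $|u|<|\pi|$ by (\ref{fix}). The bound (\ref{bd}) also shows that $Z_m^{\pm1}\to Y^{\pm1}$ in $M_d(B)$. Since $\Ai$ is closed in $B$, the limit $Y$ is a frame. Finally, $Y\lambda$ lies in $\fS^d$ and is congruent to $Z_0\lambda$ modulo $u^{M_0}$. So it is nonzero modulo $p$. \hfill$\square$

\medskip

{\em Proof that {\rm(ii)} implies {\rm(iii)}.}
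Take $Y$, $\lambda$, $Q$ from Claim 4, and let $L$ and $\Omega$ be as in (K1). The group
$$Y^{-1}L=\{y\in Y^{-1}\Ai^d:\vp(y)=Q(0)y\}\subset B^d$$
is $G$-stable because $Y$ is a frame. This extends the action of $G_\infty$ on $L$ to $G$.

The matrix $\Pi=Y^{-1}\Omega$ satisfies $\Pi=Q(0)^{-1}\vp(\Pi)$, so its entries lie in $\vp^2(B)\subset B^+_{\mathrm{cris}}$. By (K1), the entries of $\vp(\Pi)^{-1}=\vp(\Omega)^{-1}\vp(Y)$ lie in $t^{-j}\BdR$. Hence $L$ is crystalline with weights in $[0,j]$.

The vector $f=Y\lambda$ lies in $L\setminus pL$. It is fixed by $G$, since $Y^{-1}f=\lambda$ is constant.

Let $\bar L$ be the largest torsion-free unramified quotient of $L$. Its Kisin matrix $\bar Q$ is invertible over $\fS$. The image $\bar f$ of $f$ in $\bar L$ has entries in $\fS$, and it satisfies $\bar f(0)\equiv0\pmod{p^n}$ and $\bar f=\bar Q^{-1}\vp(\bar f)$. Iterating gives $\bar f\equiv0\pmod{p^n}$.

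So the class of $f$ is a $G$-fixed element of order $p^n$ in $L^0/p^n$, where $L^0=\ker(L\to\bar L)$. A crystalline representation with all weights zero is unramified, so $L^0[1/p]$ has no nonzero unramified quotient. This proves (iii), and with it Theorems 1 and 2. \hfill$\square$

\bigskip
{\bf Remark 1.} We verify (\ref{closed}). Computing with ghost components modulo $z^2$ shows that every component of $[1+z]-1$ is congruent to $z$. So for $j=1$ all $d_m$ equal $1$, which gives the second formula.

For the first, the term $m=0$ shows that $\beta_e(j)$ is at most the stated sum, which we call $n$. Take $K\subset\Qp(\mu_p)$ of degree $e$. Let $L$ be the lattice of polynomials in $x\Qp[x]$ of degree at most $j$ that map $\chi(G)$ into $\Zp$, with $G$ acting by $x\mapsto\chi(g)x$. It is crystalline with weights $1,\dots,j$.

Let $a_1,\dots,a_j$ be the first $j$ positive integers in $\chi(G)$. Each class of $\chi(G)$ modulo $p^{i+1}$ contains at least $\lfloor ej/(p^i(p-1))\rfloor$ of them. So $1-\prod(1-x/a_k)$ is congruent to $1$ modulo $p^n$ on $\chi(G)$. It is therefore a fixed element of order $p^n$ in $L/p^n$, and Theorem 2 gives $n\leq\beta_e(j)$.

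\medskip
{\bf Remark 2.} Semi-stability cannot be dropped from (\ref{KM}), for any $p$ or $h$. This answers the question left open in \cite{Gu}.

Let $\mathcal E/\Qp$ be an elliptic curve with good supersingular reduction. A nonzero point of $\mathcal E[p]$ generates a totally ramified extension $F$ of degree $p^2-1$. Put
$$A=(\mathrm{Res}_{F/\Qp}\mathcal E_F)/\mathcal E.$$
The chosen point gives a point of order $p$ in $A(\Qp)$, so $\Crys_h(A[p^\infty])\neq0$.

We have $V_pA=V_p\mathcal E\otimes\eta$, where $\eta$ has finite image and no inertia invariants. So $V_pA$ has no nonzero crystalline subrepresentation. A lattice whose finite quotients are all $h$-crystalline is crystalline \cite{L1}, \cite[Appendix B]{Ga}. Hence $\Crys_h(A[p^\infty])$ has no nonzero divisible subgroup, and (\ref{div}) gives $R^1\Crys_h(T_pA)_{\tor}\neq0$.

On the other hand, $A$ has good reduction over $F'=F\mathbb{Q}_{p^2}$. Over $\mathbb{Q}_{p^2}$, multiplication by $p^2-1$ on $A$ factors through $\mathrm{Res}_{F'/\mathbb{Q}_{p^2}}A_{F'}$, whose N\'eron model has connected special fiber. Thus $\Gamma(p)=0$.

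\end{document}
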